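\documentclass[12pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\sD}{{\mathcal D}}
\newcommand{\sH}{{\mathcal H}}
\newcommand{\sI}{{\mathcal I}}
\newcommand{\sK}{{\mathcal K}}
\newcommand{\sL}{{\mathcal L}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\sP}{{\mathcal P}}
\newcommand{\sQ}{{\mathcal Q}}
\newcommand{\sS}{{\mathcal S}}
\newcommand{\sT}{{\mathcal T}}
\newcommand{\sU}{{\mathcal U}}
\newcommand{\sV}{{\mathcal V}}
\newcommand{\sW}{{\mathcal W}}
\newcommand{\sX}{{\mathcal X}}
\newcommand{\sZ}{{\mathcal Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\reg}{{\rm reg}}
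\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\mult}{mult}

\title[Webs in quasi-projective symplectic manifolds]{Webs of Lagrangian tori in quasi-projective symplectic manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $A$ be a compact Lagrangian torus in a quasi-projective holomorphic symplectic manifold $M$. We show that $A$ becomes a fiber of an almost holomorphic Lagrangian fibration on a finite \'etale cover of $M$, provided that $M$ is not uniruled or, more generally, maps to an affine variety with non-uniruled general fibers. This removes compactness from the theorem of Hwang and Weiss, strengthens its conclusion, and applies to singular symplectic varieties. Examples show that neither the proviso nor the cover can be omitted. The main point is that the web of deformations of $A$ is unramified.
\end{abstract}

\maketitle

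\noindent {\sc Keywords.} Lagrangian torus, Lagrangian fibration, symplectic variety, web, decomposition theorem

\medskip
\noindent {\sc AMS Classification.} 14J42, 14D06, 14E30, 53D12

\section{Introduction}

We prove the theorem below. In its statement, a quasi-projective manifold is called {\em tame} if it has a morphism to an affine variety such that the components of the fiber through a general point are not uniruled. Every non-uniruled quasi-projective manifold is tame, since the affine variety may be a point. The other terms are explained in Definition \ref{d.symplectic}.

\begin{theorem}\label{t.main}
Let $M$ be a tame quasi-projective symplectic manifold and let $A\subset M$ be a Lagrangian torus. Then there are a finite \'etale cover $M'\to M$, a Zariski open subset $\sU\subset M'$ and a smooth projective Lagrangian fibration $\rho:\sU\to\sK$, one of whose fibers is mapped isomorphically onto $A$.

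In particular, if $M$ is simply connected, then $A$ is a fiber of an almost holomorphic Lagrangian fibration of $M$, and some hypersurface of $M$ is disjoint from $A$.
\end{theorem}

Beauville \cite{Be2} asked whether a Lagrangian torus in a compact hyperk\"ahler manifold is a fiber of a Lagrangian fibration. Greb, Lehn and Rollenske \cite{GLR1} settled the non-projective case, and dimension four was treated in \cite{Am} and \cite{GLR2}. Hwang and Weiss \cite[Theorem 1.1]{HW} showed that in a simply connected {\em projective} symplectic manifold some hypersurface misses a deformation of the torus. For hyperk\"ahler manifolds, this leads to an almost holomorphic fibration through a deformation to the non-projective case \cite{GLR1}. Matsushita \cite{Ma} then proved that such a fibration extends to a morphism.

The passage from the hypersurface to the fibration uses the deformation theory of compact hyperk\"ahler manifolds, and Amerik and Campana \cite{AC} looked for an algebro-geometric substitute. Our proof does not deform $M$, and it needs neither compactness nor any assumption on the space of $2$-forms. Thus Theorem \ref{t.main} applies, for instance, to the locus where a holomorphic $2$-form on an arbitrary projective manifold is non-degenerate. It also has the following consequence for symplectic varieties in the sense of \cite{Be1}, compact or not.

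\begin{theorem}\label{t.singular}
Let $X$ be a symplectic variety which is projective over an affine variety, and let $A\subset X_{\reg}$ be a Lagrangian torus. Then some quasi-\'etale cover of $X$ has an almost holomorphic Lagrangian fibration with a fiber mapped isomorphically onto $A$.
\end{theorem}

Indeed, $X$ has canonical singularities and trivial canonical class, and so do the general fibers of the given morphism. These fibers are therefore not uniruled. So $X_{\reg}$ is tame, and it suffices to normalize $X$ in the cover of $X_{\reg}$ given by Theorem \ref{t.main}.

One might expect that tameness is unnecessary, and that the cover in Theorem \ref{t.singular} is unnecessary for simply connected $X$. Both expectations are false.

\begin{theorem}\label{t.examples}
{\rm (1)} There is a simply connected quasi-projective fourfold with an algebraic symplectic form and a Lagrangian torus which is not a fiber of any almost holomorphic fibration.

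{\rm (2)} There are a simply connected projective symplectic variety $X$ of dimension six, with quotient singularities and $h^0(X_{\reg},\Omega^2)=1$, and a Lagrangian torus $A\subset X_{\reg}$ such that every hypersurface of $X$ meets every smooth deformation of $A$ in $X_{\reg}$.
\end{theorem}

We make no assertion about non-algebraic K\"ahler manifolds, nor about extending the fibration to a morphism on a singular or non-compact variety.

The deformations of $A$ define a multi-valued foliation, or web, on $M$. We prove that this web has no branch divisor. The argument has two parts. The first follows \cite{HW}. We isolate a criterion, Proposition \ref{p.criterion}, for an element of the monodromy group to fix a sheet of the web. Together with the group-theoretic theorem of \cite{HW} and an induction on the number of sheets, it reduces the problem to webs whose sheets become actual fibrations on the Galois cover.

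The second part is the main new step. The minimal model program and the singular Beauville--Bogomolov decomposition describe the subvarieties swept out by chains of fibers. We show that their symplectic reductions do not vary, which excludes ramification divisors missing the general such subvariety. Any other ramification divisor gives an automorphism of a product with fixed locus of codimension two, and this contradicts the criterion.

\bigskip
\noindent {\bf Conventions}

\noindent 1. We work over $\C$. Manifolds are connected and varieties are irreducible. A {\em torus} is a compact complex torus, possibly a point. All our tori are projective.

\noindent 2. A Zariski open subset is {\em big} if its complement has codimension at least two. A {\em quasi-\'etale cover} is a finite surjective morphism of normal varieties which is \'etale over a big open subset. By purity, it is \'etale over the smooth locus.

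\noindent 3. Forms and vector fields on a normal projective variety are understood to live on its smooth locus. Holomorphic ones given on a big open subset of the smooth locus extend to it and are algebraic. If the variety is klt, forms extend to every resolution \cite[Theorem 1.4]{GKKP}.

\section{A result on connecting torus fibrations}\label{s.connecting}

No symplectic form is given in this section. Its results will be applied in Section \ref{s.fibered} to certain coisotropic submanifolds of a cover of $M$.

\begin{definition}\label{d.fibration}
A {\em torus fibration} $f$ on a normal quasi-projective variety $Z$ is a smooth projective morphism, whose fibers are tori, from a nonempty Zariski open subset of $Z_{\reg}$ onto a quasi-projective manifold. We freely shrink the base. A {\em first integral} of $f$ is a rational function on $Z$ which is constant on general fibers. Torus fibrations $f_1,\dots,f_d$ are {\em connecting} if all their common first integrals are constant.
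\end{definition}

If $Z^*\subset Z_{\reg}$ is Zariski open and contains the general fiber of $f$, then Stein factorization produces an {\em induced} torus fibration on every finite \'etale cover of $Z^*$. Connecting fibrations induce connecting fibrations, because the minimal polynomial over $\C(Z)$ of a common first integral has common first integrals as coefficients.

The next lemma uses the method of propagating multiplicities along chains, familiar from the boundedness of Fano manifolds \cite{KMM}.

\begin{lemma}\label{l.bounded}
Let $f_1,\dots,f_d$ be connecting torus fibrations on a quasi-projective manifold $Z$, and let $H$ be a line bundle on $Z$. Then the dimension of the space $H^0(Z,K_Z^{\otimes l}\otimes H)$ of algebraic sections is bounded independently of $l$.
\end{lemma}

\begin{proof}
Let $Z_0$ be the intersection of the domains of the $f_i$. Call a Zariski closed subset of $Z_0$ saturated if it is a union of fibers of $f_i|_{Z_0}$ for every $i$. The map $f_i|_{Z_0}$ is open and has irreducible fibers. So if $V\subset Z_0$ is closed and irreducible, the same is true of
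$$V^i:=(f_i|_{Z_0})^{-1}\big(\overline{f_i(V)}\big).$$
Start with $V=\{x\}$ and replace $V$ by some $V^i$ as long as this raises the dimension. After at most $\dim Z$ steps we reach the smallest saturated set $V(x)$ containing $x$. The same process, applied to the diagonal of $Z_0\times Z_0$ and the maps ${\rm id}\times f_i$, shows that $x\mapsto V(x)$ defines a rational map to a Chow variety. By minimality, $V(x)=V(x')$ whenever $f_i(x)=f_i(x')$ for some $i$. The rational map is therefore constant, so $V(x)=Z_0$ for general $x$. Fix such a point $x$. The points joined to $x$ by a chain of at most $\dim Z$ fibers are Zariski dense in $Z$.

Let $A$ be a fiber of some $f_i$. Its normal bundle and $K_Z|_A$ are trivial. The multiplicity of a nonzero section of $H|_A$ at any point is bounded by the degree of its zero divisor in a fixed projective embedding of $Z$. So it is bounded by an integer $e\ge0$ independent of $A$ and $i$.

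Suppose that a nonzero section $s$ of $K_Z^{\otimes l}\otimes H$ vanishes to order exactly $j$ along $A$. Its leading term is a nonzero section of $H\otimes\sI_A^j/\sI_A^{j+1}$, which is a direct sum of copies of $H|_A$. At a point $y\in A$ this term has multiplicity at least $\mult_y s-j$. Hence
$$\mult_{y'}s\ \ge\ j\ \ge\ \mult_y s-e\qquad\text{for all }y,y'\in A.$$
As $s$ cannot vanish on a dense set, we get $\mult_x s\le e\dim Z$. Thus a section is determined by its jet of order $e\dim Z$ at $x$.
\end{proof}

\begin{proposition}\label{p.compactify}
In the setting of Lemma \ref{l.bounded}, let $\Gamma$ be a finite group acting freely on $Z$, and assume that $Z/\Gamma$ is not uniruled. Then there is a $\Gamma$-stable Zariski open subset $Z^*\subset Z$, containing the general fiber of each $f_i$, such that $Z^*/\Gamma$ is a big open subset of a projective klt variety $\widehat Z$ with $K_{\widehat Z}\equiv0$.
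\end{proposition}

\begin{proof}
Let $\overline Z$ be a smooth projective compactification of $Z/\Gamma$ whose boundary $E$ is a simple normal crossing divisor. Put $\Delta=\frac12E$. By \cite{BDPP}, $K_{\overline Z}$ is pseudo-effective. Pulling back sections to $Z$ and using Lemma \ref{l.bounded}, we see that $K_{\overline Z}$ and $K_{\overline Z}+\Delta$ both have numerical dimension $\kappa_\sigma=0$. Abundance holds in numerical dimension zero \cite[V.4.8]{Na}, so $K_{\overline Z}\sim_{\mathbb Q}N_0$ for an effective $\mathbb Q$-divisor $N_0$.

Put $N=N_0+\Delta$ and let $Z^*$ be the preimage of $\overline Z\setminus{\rm Supp}\,N\subset Z/\Gamma$. The pull-back of $N$ to a general fiber of $f_i$ is effective and numerically trivial. So this fiber lies in $Z^*$.

For a projective $\mathbb Q$-factorial klt pair of numerical dimension zero, a minimal model program with scaling ends with a model whose log canonical class is numerically trivial (\cite{Dr1}, \cite{Go}). Let $\widehat Z$ be this model for $(\overline Z,\Delta)$. At each step, the contracted curves are negative on the transform of $N$ and so lie in its support. Hence $Z^*/\Gamma$ is embedded in $\widehat Z$ as an open subset. The transform of $N$ on $\widehat Z$ is effective and numerically trivial, hence zero. It follows that $K_{\widehat Z}\equiv0$. Since the program creates no divisors, it also follows that $Z^*/\Gamma$ is big in $\widehat Z$.
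\end{proof}

\begin{definition}\label{d.product}
A {\em product model} is a variety $P=T\times X_1\times\dots\times X_s$, where $T$ is an abelian variety and each $X_a$ is a Calabi--Yau or an irreducible symplectic variety in the sense of \cite{HP}. Thus $X_a$ is projective of dimension at least two, with canonical singularities and trivial canonical sheaf. The algebra of forms on $X_a$, and on each of its quasi-\'etale covers, is generated by a single form $\sigma_a$, which is a volume form or a symplectic form. In particular, $X_a$ has no nonzero $1$-forms and no nonzero vector fields.
\end{definition}

The decomposition theorem states that a projective klt variety with numerically trivial canonical class has a quasi-\'etale cover which is a product model. This is \cite[Theorem 1.5]{HP}, which builds on \cite{Dr2} and \cite{GGK}. We need it in a Galois form.

\begin{proposition}\label{p.Galois}
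In the setting of Proposition \ref{p.compactify}, there is a quasi-\'etale Galois cover $P\to\widehat Z$ by a product model with the following properties.
\begin{enumerate}
\item The preimage $P^*$ of $Z^*/\Gamma$ maps to it through a finite \'etale morphism $P^*\to Z^*$.
\item Each element of the Galois group is the product of an automorphism of the variety $T$ and of isomorphisms permuting the $X_a$.
\end{enumerate}
\end{proposition}

\begin{proof}
Apply the decomposition theorem to the normalization of $\widehat Z$ in $\C(Z)$. We obtain a product model $P_1=T\times\prod X_a$. Let $P_2\to\widehat Z$ be the Galois closure of $P_1\to\widehat Z$; it is quasi-\'etale. A subgroup of finite index in a product of groups contains a product of subgroups of finite index. So $P_2$ is dominated by a product of quasi-\'etale covers of the factors of $P_1$, and all forms on $P_2$ come from $P_1$.

At a general point of $P_2$, the tangent space is the direct sum $E_0\oplus E_1\oplus\dots\oplus E_s$ of the tangent spaces of the factors. The group of its linear automorphisms fixing all global forms is $\{1\}\times\prod_{a\ge1}\mathbf G_a$, where $\mathbf G_a$ is ${\rm SL}(E_a)$ or ${\rm Sp}(E_a)$. The fixed space of this group is $E_0$, and $E_1,\dots,E_s$ are its nontrivial irreducible subrepresentations. Hence every automorphism of $P_2$ preserves the distribution $E_0$ and permutes the other $E_a$.

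Let $\Lambda_0,\dots,\Lambda_s$ be the algebraic closures in $\C(P_2)$ of the function fields of the factors. The field $\Lambda_a$ consists of the functions annihilated by all $E_b$ with $b\ne a$. So the Galois group preserves $\Lambda_0$ and permutes the other $\Lambda_a$. Let $P$ be the product of the normalizations of the factors in these fields. It lies between $P_2$ and $P_1$, so it is a product model. Its function field is the compositum of the $\Lambda_a$, so it is Galois over $\widehat Z$. Properties (1) and (2) follow.
\end{proof}

\begin{proposition}\label{p.product}
Let $f$ be a torus fibration on a product model $P$. There are a subtorus $T_f\subset T$ and torus fibrations $f^a$ on the $X_a$ such that a general fiber of $f$ is the product of a translate of $T_f$ and of fibers of the $f^a$. If $f_1,\dots,f_d$ are connecting, then the subtori $T_{f_i}$ generate $T$.
\end{proposition}

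\begin{proof}
Write $X_0=T$. Let $\varphi$ be a first integral of $f$ and let $D$ be its polar divisor on $P_{\reg}$. A general fiber misses $D$, so every element of $H^0(P_{\reg},\sO(D))$ is a first integral. The resolutions of $X_1,\dots,X_s$ have irregularity zero. Therefore $\sO(D)$ is an exterior tensor product of line bundles $\sL_a$ on the $X_{a,\reg}$, and
$$H^0(P_{\reg},\sO(D))=\bigotimes_{a=0}^sH^0(X_{a,\reg},\sL_a).$$
A ratio of two sections of $\sL_a$ is a ratio of two sections of $\sO(D)$, hence a first integral. Moreover, $\varphi=\varphi/1$ is a rational expression in such ratios.

Thus the field of first integrals is generated by functions on the factors, and a general fiber is the product of its projections to the factors. These projections are tori, and they are the fibers of the restrictions of $f$ to general slices parallel to the factors. In $T$ they are translates of one subtorus, because subtori are countable in number. Finally, rational functions on $T/\sum_iT_{f_i}$ are common first integrals of the $f_i$, which proves the last assertion.
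\end{proof}

\section{Webs of Lagrangian tori}\label{s.webs}

In this section we set up the web of a Lagrangian torus and construct the examples of Theorem \ref{t.examples}.

\begin{definition}\label{d.symplectic}
A {\em quasi-projective symplectic manifold} is a quasi-projective manifold $M$ of dimension $2n>0$ with a closed, everywhere non-degenerate holomorphic $2$-form $\omega$. We do not require $\omega$ to be algebraic. A {\em Lagrangian torus} is an embedded $n$-dimensional torus on which $\omega$ vanishes. A torus fibration with Lagrangian fibers is called an {\em almost holomorphic Lagrangian fibration}.
\end{definition}

The following fact goes back to Ran \cite{Ra} and Voisin \cite{Vo}. We recall the argument to make clear that $M$ need not be compact.

\begin{proposition}\label{p.Hilb}
Let $A\subset M$ be a Lagrangian torus. Consider the open subscheme of ${\rm Hilb}(M)$ parametrizing compact submanifolds, and let $\sK$ be its connected component through $[A]$. Let $\rho:\sU\to\sK$ be the universal family and $\mu:\sU\to M$ the evaluation. Then $\sK$ is a quasi-projective manifold of dimension $n$, each $A_a:=\mu(\rho^{-1}(a))$ is a Lagrangian torus, and $\mu$ is \'etale.
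\end{proposition}

\begin{proof}
Each $A_a$ is a deformation of a torus, hence a torus. It is Lagrangian because the cohomology class of $\omega$ vanishes on it. Let $A_R$ be a deformation of $A_a$ in $M$ over a local Artin algebra $R$. The class of $\omega$ in $H^2_{\rm dR}(A_R/R)=H^2(A_a,\C)\otimes R$ is zero. By \cite[Th\'eor\`eme 5.5]{De}, the Hodge spectral sequence of $A_R/R$ degenerates, and its terms are free and compatible with base change. So $\omega$ vanishes as a relative form, and it identifies the normal bundle of $A_R$ with $\Omega^1_{A_R/R}$. Sections of the normal bundle are thus compatible with base change, and the $T^1$-lifting criterion \cite{Ka} shows that $\sK$ is smooth. The normal bundle of $A_a$ is trivial of rank $n$, so $\dim\sK=n$ and $d\mu$ is an isomorphism.
\end{proof}

\begin{definition}\label{d.web}
We call $\sW=(\mu,\rho)$ the {\em web} of $A$, the $A_a$ its {\em members}, and $d=\deg\mu$ its {\em degree}. Let $\overline\sU$ be the normalization of $M$ in $\C(\sU)$. By Zariski's main theorem, $\sU$ is a Zariski open subset of $\overline\sU$. The web is {\em unramified} if the finite morphism $\overline\sU\to M$ is \'etale.
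\end{definition}

If the web is unramified, the first assertion of Theorem \ref{t.main} holds with $M'=\overline\sU$. If $d=1$, then $\rho$ is an almost holomorphic Lagrangian fibration of $M$. Conversely, if $A$ is a fiber of an almost holomorphic fibration of $M$, then so are the general members, and $d=1$.

\begin{lemma}\label{l.glue}
Let $M_0$ and $M_1$ be quasi-projective manifolds with algebraic symplectic forms, related by a birational map which preserves the forms. If $M_1$ is simply connected, then $M_0$ is a Zariski open subset of a simply connected quasi-projective manifold $M$ to which its symplectic form extends as a symplectic form.
\end{lemma}

\begin{proof}
Let $v$ be the valuation of a prime divisor of $M_1$. The form $\omega^n$ has neither a zero nor a pole along $v$. On the other hand, it vanishes along every exceptional divisor over the smooth variety $M_0$. So either $v$ is a divisor of $M_0$ or it has no center on $M_0$. The second possibility occurs for only finitely many $v$. By blowing up outside $M_0$, we find a smooth projective compactification of $M_0$ on which all these $v$ are divisors.

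Let $M$ be the open subset of this compactification where $\omega$ is regular and non-degenerate. It contains $M_0$, and also a big open subset of $M_1$. The latter is simply connected, and its fundamental group surjects onto that of $M$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.examples}]
(1) Let $E$ be an elliptic curve with flat coordinate $z$ and Weierstrass function $\wp$. Consider $T^*E=\C\times E$ with the form $dx\wedge dz$, the involution $(x,z)\mapsto(-x,-z)$ and the rational functions $\varphi_\pm=x\pm\wp(z)$. Choose a smooth projective model on which the involution is biregular and both $\varphi_\pm$ are morphisms to $\PP^1$. Let $V$ be the open subset where $dx\wedge dz$ is regular and nowhere zero. The maps $(\varphi_\pm,z)$ are birational morphisms from the model onto $\PP^1\times E$, and $d\varphi_\pm\wedge dz=dx\wedge dz$. So the general fibers of $\varphi_+$ and $\varphi_-$ are elliptic curves contained in $V$.

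Regard $\C^*\times E$ as an open subset of $T^*E$. The diagonal involution of $V\times(\C^*\times E)$ is symplectic and has no fixed points. Let $M_0$ be the quotient. For general $b,c\in\C$, consider the Lagrangian tori
$$A^\pm_{c,b}=\varphi_\pm^{-1}(c)\times\{b\}\times E .$$
Since $\wp$ is even, the involution maps $A^+_{c,b}$ onto $A^-_{-c,-b}$, which is disjoint from it. So all these tori are embedded in $M_0$, and their images belong to a single web. Two different members pass through a general point, one for each sign. Thus $d\ge2$.

The cotangent bundle of the Kummer K3 surface of $E\times E$ is simply connected. It is birational to $T^*(E\times E)/\pm1$, hence to $M_0$, compatibly with the forms. Lemma \ref{l.glue} now gives the required fourfold.

(2) Let $V$ be the K3 surface which is the double cover of $\PP^1\times\PP^1$ branched along a smooth curve of bidegree $(4,4)$. Let $E_1,E_2$ be distinct smooth fibers of the first projection and $E'$ a smooth fiber of the second. Let $X$ be the quotient of $V^3$ by the cyclic permutations. It is a symplectic variety with $h^0(X_{\reg},\Omega^2)=1$. It is simply connected by \cite{Ar}, because the group has fixed points. As $E_1\cap E_2=\emptyset$, the torus $E_1\times E_2\times E'$ is disjoint from its two cyclic shifts. So it maps isomorphically onto a Lagrangian torus $A\subset X_{\reg}$.

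A hypersurface of $X$ is $\mathbb Q$-Cartier. If it misses a member of the web of $A$, then it is numerically trivial on $A$. Its preimage in $V^3$ has class $\sum_l{\rm pr}_l^*\delta$ for a divisor class $\delta$ on $V$, and we get $\delta\cdot E_1=\delta\cdot E'=0$. Then the preimage has degree zero for the ample class $\sum_l{\rm pr}_l^*(E_1+E')$, which is impossible.
\end{proof}

\section{Pairs of sheets of a web}\label{s.pairs}

Throughout this section, $\sW$ is a web of Lagrangian tori on a quasi-projective symplectic manifold $M$, not necessarily tame.

\begin{notation}\label{n.Galois}
Let $\pi:Y\to M$ be the normalization of $M$ in a Galois closure of $\C(\sU)$, and let $G$ be the Galois group. The morphisms $p_i:Y\to\overline\sU$ over $M$ are indexed by a set $I$ of $d$ elements, the {\em sheets}. The rule $p_{gi}=p_i\circ g^{-1}$ defines a faithful transitive action of $G$ on $I$. We write $G_i$ for the stabilizer of $i$. The group acts on functions by $g\varphi=\varphi\circ g^{-1}$. All pull-backs of $\omega$ are again denoted by $\omega$.

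Let $L_i$ be the Lagrangian foliation on $Y$ defined by the rational map $\rho_i=\rho\circ p_i$. Let $F_i\subset\C(Y)$ be its field of first integrals, that is, the algebraic closure of $\rho_i^*\C(\sK)$ in $\C(Y)$. Then $gL_i=L_{gi}$ and $gF_i=F_{gi}$. A point of $\sU$ is determined by its image in $M$ and the germ of the corresponding member. Therefore
\begin{equation}\label{e.distinct}
L_i=L_j\quad\text{if and only if}\quad i=j.
\end{equation}
Let $H_i\subset G$ be the subgroup fixing $F_i$ pointwise. It is a normal subgroup of $G_i$, and $gH_ig^{-1}=H_{gi}$. So the subgroup $\sH$ generated by all the $H_i$ is normal in $G$.
\end{notation}

For compact $M$, the next two statements are essentially contained in \cite{HW} and \cite{AC}. The second is an algebraic form of the pairwise integrability of \cite{HW}, and its proof follows the idea of \cite{AC}.

\begin{lemma}\label{l.subtorus}
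Let $\sU\to\sK$ and $\sU'\to\sK'$ be the families of two webs on $M$, possibly equal. Let $W$ be a connected component of the smooth scheme $\sU\times_M\sU'$. Then the projection $r:W\to\sK\times\sK'$ is proper. If $w\in W$ is general, with images $x\in M$ and $(a,b)\in\sK\times\sK'$, then $T_xA_a\cap T_xA'_b$ is tangent to a translated subtorus of $A_a$. Up to translation, this subtorus is locally constant as $w$ moves with $a$ fixed.
\end{lemma}

\begin{proof}
The map $r$ is proper because $W$ is closed in $\sU\times\sU'$. By generic smoothness, the component $\Phi$ through $w$ of the fiber of $r$ is a compact submanifold of both $A_a$ and $A'_b$. Its tangent bundle is the kernel of $TA_a|_\Phi\to N_{A'_b/M}|_\Phi$. A homomorphism of trivial bundles on $\Phi$ is constant, so $\Phi$ is a translated subtorus of $A_a$. The last assertion holds because $A_a$ has only countably many subtori.
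\end{proof}

\begin{proposition}\label{p.pair}
For all $i,j\in I$, the transcendence degree of $F_i\cap F_j$ equals the generic rank of $L_i\cap L_j$.
\end{proposition}

\begin{proof}
Let $k$ be this rank. The distribution $L_i+L_j=(L_i\cap L_j)^\perp$ has corank $k$ and annihilates $F_i\cap F_j$. So the transcendence degree is at most $k$.

Let $f:Y\dashrightarrow\sK_i$ be a rational map with $f^*\C(\sK_i)=F_i$. Its general fibers are irreducible. The form $\omega$ identifies $\Lie A_a$ with $T_a^*\sK$, and $d\rho_i(L_j)$ is the annihilator of $L_i\cap L_j$. By Lemma \ref{l.subtorus}, the subspace $df(L_j)$ is constant along a general fiber of $f$. Hence it defines a distribution $\sD$ of rank $n-k$ on a Zariski open subset of $\sK_i$. The images of general leaves of $L_j$ are algebraic subvarieties of dimension $n-k$ tangent to $\sD$. So $\sD$ is a foliation with algebraic leaves, and it has $k$ algebraically independent rational first integrals. Their pull-backs lie in $F_i\cap F_j$.
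\end{proof}

The following criterion expresses the fact that the members of the web have no self-intersections.

\begin{proposition}\label{p.criterion}
If $g\in G$ fixes $F_i\cap F_{gi}$ pointwise, then $gi=i$.
\end{proposition}

\begin{proof}
Put $j=gi$, and let $k$ and $f:Y\dashrightarrow\sK_i$ be as in the preceding proof. Let $B$ be a smooth variety with function field $F_i\cap F_j$. This field is algebraically closed in $F_i$. After shrinking, we may assume that $\sK_i\to\sK$ is a morphism and that $\sK_i\to B$ is smooth with connected fibers. By Proposition \ref{p.pair}, $\sK_i\times_B\sK_i$ is irreducible of dimension $2n-k$.

The hypothesis on $g$ says that $(f,f\circ g^{-1})$ maps $Y$ into $\sK_i\times_B\sK_i$. This map has generic rank $2n-k$, so it is dominant. In particular, the closure of its image contains the diagonal. Consequently the closure of $(\rho_i,\rho_j)(Y)$ meets the diagonal of $\sK\times\sK$.

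Let $W$ be the component of $\sU\times_M\sU$ dominated by $(p_i,p_j)$. Since $r:W\to\sK\times\sK$ is proper, $W$ contains a point $(u,u')$ with $\rho(u)=\rho(u')$. We also have $\mu(u)=\mu(u')$, and members are embedded, so $u=u'$. As $\mu$ is \'etale, the diagonal is a connected component of $\sU\times_M\sU$. Thus $W$ is the diagonal and $p_i=p_j$.
\end{proof}

We will use the following result of Hwang and Weiss, whose proof rests on Wielandt's theory of subnormal subgroups.

\begin{theorem}[{\cite[Theorem 2.4]{HW}}]\label{t.HW}
Let a finite group $G$ act transitively on a set $I$. For each $i\in I$, let $H_i$ be a normal subgroup of the stabilizer of $i$, with $gH_ig^{-1}=H_{gi}$ for all $g\in G$. Suppose that distinct $i,j\in I$ never lie in the same orbit of $\langle H_i,H_j\rangle$. If the group generated by all the $H_i$ is transitive, then $|I|=1$.
\end{theorem}

Recall that, for a subgroup $H\subset G$, the map $Y/H\to M$ is \'etale at the image of a point $y\in Y$ if and only if $H$ contains the stabilizer of $y$.

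\begin{proposition}\label{p.intransitive}
A general member of $\sW$ is disjoint from the branch locus of $Y/\sH\to M$. If $d>1$, then $\sH$ is not transitive on $I$.
\end{proposition}

\begin{proof}
Choose a variety $\sK_i$ with function field $F_i$ which is \'etale over $\sK$. Then $\sU_i:=\sU\times_\sK\sK_i$ is irreducible and \'etale over $M$. Its function field is the compositum of $p_i^*\C(\sU)$ and $F_i$, which is $\C(Y)^{H_i}$. So $\sU_i$ is an open subset of $Y/H_i$. If $a$ lies in the image of $\sK_i$, each point of $A_a$ therefore has a preimage in $Y$ whose stabilizer lies in $H_i$. As $\sH$ is normal, it contains the stabilizers of all preimages. This proves the first assertion.

The group $\langle H_i,H_j\rangle$ fixes $F_i\cap F_j$ pointwise. By Proposition \ref{p.criterion}, it cannot move $i$ to $j$ when $i\ne j$. The second assertion now follows from Theorem \ref{t.HW}.
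\end{proof}

\begin{remark}
If $M$ is simply connected and $d>1$, the branch locus in Proposition \ref{p.intransitive} is a nonempty hypersurface. So the conclusion of \cite[Theorem 1.1]{HW} holds for every simply connected quasi-projective symplectic manifold. By Theorem \ref{t.examples}(1), this conclusion does not force $d=1$. That example has the least possible dimension: if $n=1$, then $F_i\cap F_j=\C$ for $i\ne j$, and Proposition \ref{p.criterion} gives $d=1$.
\end{remark}

\section{Fibered webs of Lagrangian tori}\label{s.fibered}

\begin{definition}
The web $\sW$ is {\em fibered} if its general member is disjoint from the branch locus of $\pi:Y\to M$.
\end{definition}

In this section $M$ is tame and $\sW$ is fibered. Our aim is Proposition \ref{p.constant}, which says that the symplectic reductions of the subvarieties swept out by chains of members are all the same.

\begin{notation}\label{n.h}
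Let $\sK^o\subset\sK$ be a nonempty Zariski open set of members disjoint from the branch locus. Then $Y_i:=p_i^{-1}(\rho^{-1}(\sK^o))$ is a finite \'etale cover of $\rho^{-1}(\sK^o)$. Stein factorization gives a torus fibration $f_i:Y_i\to\sK_i$ with foliation $L_i$.

Let $C$ be a smooth variety with function field $F_0:=\bigcap_{i\in I}F_i$, and put
$$k=\dim C,\qquad m=n-k.$$
After shrinking $\sK^o$, all the maps $\sK_i\to C$ are smooth morphisms. They define a smooth morphism
$$h:Y^o:=\bigcup_{i\in I}Y_i\longrightarrow C,$$
whose fibers we denote by $Z_c$. The group $G$ preserves $F_0$ and acts freely on the symplectic manifold $Y^o$. Let $\Gamma\subset G$ be the subgroup fixing $F_0$ pointwise.
\end{notation}

An algebraic closure $\overline F_0$ of $F_0$ is isomorphic to $\C$ as a field, so the algebraic results of Section \ref{s.connecting} hold over it.

\begin{lemma}\label{l.generic}
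The geometric generic fiber $Z$ of $h$ is irreducible, the $f_i$ restrict to connecting torus fibrations on it, and $Z/\Gamma$ is not uniruled.
\end{lemma}

\begin{proof}
The field $F_0$ is algebraically closed in $\C(Y)$, so $Z$ is irreducible. The first integrals of $f_i$ on $Z$ form the field $F_i\otimes_{F_0}\overline F_0$. The intersection of these fields is $\overline F_0$.

Let $\phi$ be a morphism from $M$ to an affine variety as in the definition of tameness. It is constant on each member of the web. So the coordinates of $\phi\circ\pi$ lie in $F_0$, and $\phi\circ\pi$ is constant on general fibers of $h$. If $Z/\Gamma$ were uniruled, a dense subset of $Y^o/\Gamma$ would be covered by rational curves, possibly non-compact, lying in fibers over $C$. Their images under the quasi-finite map to $M$ would cover a dense subset of $M$ and lie in fibers of $\phi$. This contradicts the choice of $\phi$.
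\end{proof}

This lemma is the only place where tameness is used.

\begin{notation}\label{n.spread}
Apply Propositions \ref{p.compactify}, \ref{p.Galois} and \ref{p.product} to $Z$ and $\Gamma$, and spread out the resulting data. We obtain an \'etale morphism $C'\to C$ from a manifold $C'$, a flat projective family
$$\sP=\sT\times_{C'}\sX_1\times_{C'}\dots\times_{C'}\sX_s\longrightarrow C'$$
in which $\sT$ is an abelian scheme, and an open subset $\sP^*\subset\sP$ with an \'etale morphism to $Y^o$ over $C$. After shrinking $C'$, every fiber $P=T\times\prod X_a$ has the following properties.
\begin{itemize}
\item The open subset $P^*$ is big, and it is \'etale over the corresponding fiber $Z_c$.
\item Each $X_a$ has canonical singularities, no nonzero $1$-forms and no nonzero vector fields.
\item Each $f_i$ induces a product fibration on $P$. The corresponding subtori $T_i$ are the fibers of abelian subschemes of $\sT$, and they generate $T$.
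\end{itemize}
Let $S$ be the identity component of $\bigcap_iT_i$.

All these algebraic data are defined over a countable subfield of $\C$. Hence a very general fiber is isomorphic to the geometric generic one through an isomorphism of ground fields. So a very general fiber is a product model, and it satisfies the conclusions of Proposition \ref{p.Galois} for $Z_c$ and $\Gamma$.
\end{notation}

\begin{lemma}\label{l.form}
On each fiber $P$ we have $\omega=\omega_T+\sum_a\omega_a$, where $\omega_a$ is a symplectic form on $X_a$ and $\omega_T$ is a constant form on $T$ with kernel $\Lie S$. The space $\Lie S$ has dimension $k$, and it consists of the lifts of the Hamiltonian vector fields of local functions on $C$. In particular, $\dim P/S=2m$.
\end{lemma}

\begin{proof}
Along $Z_c\cap Y_i$ we have $(TZ_c)^\perp\subset L_i^\perp=L_i\subset TZ_c$. So the kernel of $\omega|_{Z_c}$ is $(TZ_c)^\perp$. As $h$ is smooth, this bundle is framed by the Hamiltonian vector fields of $k$ local coordinates at $c$. Lifted to $P^*$, they become vector fields on $P$. So they span a $k$-dimensional subspace $\mathfrak s\subset\Lie T$.

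The $X_a$ have no $1$-forms, so the K\"unneth formula gives the decomposition of $\omega$. The kernel of $\omega$ is $\mathfrak s$ at every point of $P^*$. Thus $\ker\omega_T=\mathfrak s$. Likewise $\omega_a$ is non-degenerate on a big open subset of $X_a$, hence on its whole smooth locus.

Each $\Lie T_i$ is isotropic and contains $\mathfrak s$. So $\bigcap_i\Lie T_i$ contains $\mathfrak s$ and is orthogonal to $\sum_i\Lie T_i=\Lie T$. It therefore equals $\mathfrak s$.
\end{proof}

\begin{proposition}\label{p.constant}
There exist
\begin{itemize}
\item a projective variety $Q$ of dimension $2m$ with canonical singularities and a symplectic form $\omega_Q$,
\item foliations $L_i^Q$ of rank $m$, for $i\in I$, on a Zariski open subset of $Q$,
\item a quasi-projective manifold $Y'$ with an \'etale morphism $Y'\to Y^o$ and a morphism $q:Y'\to Q_{\reg}$,
\end{itemize}
such that $q$ is a submersion on the fibers of $Y'\to C$, the forms $\omega$ and $q^*\omega_Q$ agree on these fibers, and
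$$L_i=\ker dh\cap(dq)^{-1}(L_i^Q)$$
at general points of $Y'$.
\end{proposition}

\begin{proof}
After shrinking $C'$, the tori $S$ form an abelian subscheme $\sS\subset\sT$. By Poincar\'e reducibility, it has a complement $\sT'$ up to isogeny. Put
$$\sQ=\sT'\times_{C'}\sX_1\times_{C'}\dots\times_{C'}\sX_s\subset\sP.$$
Addition defines a finite \'etale map $\sS\times_{C'}\sQ\to\sP$. Since $S\subset T_i$, the fibration induced by $f_i$ on its source is the composite of the projection to $\sQ$ and a torus fibration $f_i^\sQ$ on $\sQ$ over $C'$, with $m$-dimensional fibers.

By Hartogs' theorem, $\omega$ extends from $\sP^*$ to the locus where $\sP\to C'$ is smooth. We thus get a closed holomorphic $2$-form on the smooth locus of $\sQ\to C'$. It is non-degenerate on the fibers by Lemma \ref{l.form}. So each local holomorphic vector field on $C'$ has a unique lift which is orthogonal to the fibers. This lift is defined outside a subset of codimension at least two of the normal space $\sQ$, and hence extends as a derivation of the structure sheaf. Since $\sQ\to C'$ is proper, the flows of such lifts identify neighboring fibers. Therefore all fibers are isomorphic to one variety $Q$.

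The scheme ${\rm Isom}_{C'}(\sQ,Q\times C')$ has countably many components, each of finite type, and it surjects onto $C'$. So one component dominates $C'$. Replacing $C'$ by an \'etale cover of a Zariski open subset, we may assume that $\sQ=Q\times C'$.

Let $\omega_c$ be the restriction of $\omega$ to $Q_{\reg}\times\{c\}$. As $\omega$ is closed, the class of $\omega_c$ in $H^2(Q_{\reg},\C)$ does not depend on $c$. Each $\omega_c$ extends to a resolution $\widetilde Q$. The kernel of $H^2(\widetilde Q,\C)\to H^2(Q_{\reg},\C)$ is spanned by classes of divisors, so it meets $H^{2,0}(\widetilde Q)$ trivially. Hence $\omega_c=\omega_Q$ is independent of $c$. By Lemma \ref{l.form}, the restriction of $\omega$ to each $S\times Q$ is the pull-back of $\omega_Q$.

Next fix a general $c_0\in C'$, and let $f_i^Q$ be the restriction of $f_i^\sQ$ to $Q\times\{c_0\}$. Choose a fiber of $f_i^Q$ and a polydisc around its image. Every nearby fiber of $f_i^\sQ$ projects into the preimage of this polydisc in $Q$. Being compact and connected of dimension $m$, it projects onto a fiber of $f_i^Q$. So $f_i^\sQ$ and $f_i^Q\times{\rm id}_{C'}$ define the same foliation on a nonempty classical open set, and hence generically.

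Let $L_i^Q$ be the foliation of $f_i^Q$. Let $Y'$ be the preimage of $\sP^*$ in $\sS\times_{C'}\sQ=\sS\times Q$, and let $q$ be the projection. These have the required properties.
\end{proof}

\section{Ramification of webs of Lagrangian tori}\label{s.ramification}

In the next two propositions we keep the assumptions and the notation of Section \ref{s.fibered}. We consider a prime divisor $R\subset Y$ and an element $g\in G$ which fixes $R$ pointwise. Since $\pi$ is finite, $\pi|_R$ is an immersion at general points of $R$. We will use twice that a symplectic form on a space of dimension $2n$ has rank at least $2n-2e$ on a subspace of codimension $e$.

\begin{proposition}\label{p.vertical}
If $R$ does not dominate $C$, then $g=1$.
\end{proposition}

\begin{proof}
The hypothesis means that the valuation $v$ of $R$ is nontrivial on $F_0$. Fix $i\in I$. A nontrivial restriction of a divisorial valuation to a subfield containing $\C$ is again divisorial, by Abhyankar's inequality. So we can choose
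$$t_1,\dots,t_k\in F_0,\qquad t_{k+1},\dots,t_n\in F_i$$
such that $v(t_1)>0$, while $t_2,\dots,t_n$ are units for $v$ with algebraically independent restrictions to $R$. For $l>k$, the function $gt_l\in F_{gi}$ has the same restriction to $R$ as $t_l$.

Extend $v$ to $\C(Y')$, and realize the extension as a divisor $R'$ on a smooth projective model of $Y'$. We work near a general point $y\in R'$. There the map to $M$ and the map $q$ to a resolution $\widetilde Q$ are holomorphic. So are the forms $\omega$ and $q^*\omega_Q$. Write $t_1=w^e$, where $w$ is a local holomorphic equation of $R'$. The three maps
\begin{gather*}
(w,t_2,\dots,t_k),\qquad (w,t_2,\dots,t_n),\\
(w,t_2,\dots,t_k,gt_{k+1},\dots,gt_n)
\end{gather*}
are submersions at $y$. The kernels of their differentials extend $\ker dh$, $L_i$ and $L_{gi}$ as vector bundles across $R'$. Denote their fibers at $y$ by $\sZ_y$, $L_{i,y}$ and $L_{gi,y}$. Since $t_l$ and $gt_l$ agree on $R'$, we have
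$$L_{i,y}=L_{gi,y}\subset\sZ_y\subset T_yR'.$$

The space $\sZ_y$ is embedded in the tangent space of $M$ with codimension $k$. So $\omega$ has rank at least $2m$ on it. By Proposition \ref{p.constant} and continuity, $\omega$ and $q^*\omega_Q$ agree on $\sZ_y$. As $\dim Q=2m$, the map $dq:\sZ_y\to T_{q(y)}\widetilde Q$ must be surjective, with kernel of dimension $k$. In particular, $R'$ dominates $Q$, and $q(y)$ is a general point of $Q$.

By continuity again, $dq(L_{i,y})$ is contained in both $L_i^Q$ and $L_{gi}^Q$ at $q(y)$. Its dimension is at least $n-k=m$. Hence $L_i^Q=L_{gi}^Q$, and so $L_i=L_{gi}$. By \eqref{e.distinct}, $gi=i$. As $i$ was arbitrary, $g=1$.
\end{proof}

The remaining case needs two lemmata. The first reflects the simplicity of the generic fiber of a Lagrangian fibration, which for hyperk\"ahler manifolds follows from \cite{Og}.

\begin{lemma}\label{l.transversal}
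Let $f$ and $f'$ be Lagrangian torus fibrations on a projective irreducible symplectic variety $(X,\sigma)$. If their foliations are different, then they are transversal at a general point.
\end{lemma}

\begin{proof}
Let $\mathbf A$ be the abelian variety, over the function field of the base of $f$, which acts on the generic fiber by translations. By Lemma \ref{l.subtorus} for $X_{\reg}$, the intersection of the two foliations is the Lie algebra of an abelian subvariety $\mathbf S\ne\mathbf A$. This subvariety is defined over the same field as $\mathbf A$, because its Lie algebra is. Choose an endomorphism $\epsilon$ of $\mathbf A$ which is multiplication by a positive integer on $\mathbf S$ and zero on a complement. Choose also a rational multisection of $f$, meeting a general fiber in points $x_1,\dots,x_r$. Then
$$\psi(x)=x+\epsilon\Big(\sum_{l=1}^r(x-x_l)\Big)$$
defines a dominant rational self-map of $X$ with $f\circ\psi=f$.

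Since $\sigma$ extends to a resolution of $X$, the form $\psi^*\sigma$ is regular on $X_{\reg}$. So $\psi^*\sigma=\lambda\sigma$ for some $\lambda\in\C$. On a general fiber, $\sigma$ gives a constant perfect pairing between the Lie algebra of the fiber and the tangent space of the base. The map $\psi$ acts on the former by $1+r\epsilon$ and on the latter by the identity. Hence $1+r\epsilon=\lambda$ on the Lie algebra. As $\epsilon$ has a nonzero kernel there, we get $\epsilon=0$, that is, $\mathbf S=0$.
\end{proof}

\begin{lemma}\label{l.linear}
Let $\gamma$ be an automorphism of finite order of a vector space $V$, preserving an alternating form. Suppose that $V^-:=(1-\gamma)V$ has dimension two. If $L=L^\perp$ and $\gamma L\ne L$, then $V^-\subset L+\gamma L$.
\end{lemma}

\begin{proof}
Let $V^+$ be the fixed space of $\gamma$. The decomposition $V=V^+\oplus V^-$ is orthogonal. If $L$ projects onto $V^-$, then $V^-=(1-\gamma)L$ and we are done. Otherwise $L\subset V^+\oplus\ell$ for a line $\ell\subset V^-$. Then $\ell\subset L^\perp=L$, so $L=(L\cap V^+)\oplus\ell$. The assumption $\gamma L\ne L$ gives $\gamma\ell\ne\ell$, and so $V^-=\ell+\gamma\ell$.
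\end{proof}

\begin{proposition}\label{p.horizontal}
If $R$ dominates $C$, then $g=1$.
\end{proposition}

\begin{proof}
For $\varphi\in F_0$, the function $\varphi-g\varphi\in F_0$ vanishes on $R$, so it is zero. Thus $g\in\Gamma$. Suppose that $gi\ne i$ for some $i$. We will show that $g$ fixes $F_i\cap F_{gi}$ pointwise, contrary to Proposition \ref{p.criterion}. Fix $\varphi\in F_i\cap F_{gi}$. It suffices to prove that its restriction to a very general fiber $Z_c$ is $g$-invariant. Let $P$ be the product model over $Z_c$ given by Notation \ref{n.spread}.

\medskip
{\em Step 1. The element $g$ lifts to an element $\gamma$ of the Galois group of $P$ whose fixed locus has codimension at most two.}

The rational map $h$ and its restriction to $R$ are smooth morphisms at a general point of $R$. So $R$ cuts out, on a smooth partial compactification of $Z_c$, a nonempty divisor fixed pointwise by $g$. Let $R_c$ be one of its components. It is generically immersed in $M$ with codimension $k+1$. So $\omega$ has generic rank at least $2m-2$ on $R_c$.

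Extend the valuation of $R_c$ to $\C(P)$, and realize the extension as a divisor $R'$ on a resolution of $P$. Inertia groups surject onto inertia groups in a tower of Galois extensions. So $g$ lifts to an element $\gamma$ of the inertia group of $R'$. This automorphism of $P$ fixes the image $\Sigma\subset P$ of $R'$ pointwise. It preserves $\omega$ and the Hamiltonian vector fields of functions on $C$. By Lemma \ref{l.form}, it commutes with translations by $S$. Hence it fixes $\Sigma+S$ pointwise.

The form $\omega$ on $P$ comes from the klt variety $P/S$. Forms on a klt variety can be pulled back functorially along all morphisms from smooth varieties, including morphisms into the singular locus \cite{Ke}. So $\omega|_{R'}$ is generically the pull-back of a form on the image of $\Sigma$ in $P/S$. Since $R'$ dominates $R_c$, this form has rank at least $2m-2$. The image of $\Sigma$ thus has dimension at least $2m-2$, and $\Sigma+S$ has codimension at most two in $P$.

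\medskip
{\em Step 2. The automorphism $\gamma$ moves only one block of factors.}

By a block we mean either $T$ or the product of the $X_a$ in one $\gamma$-orbit. By Proposition \ref{p.Galois}(2), $\gamma$ is a product of automorphisms of the blocks, each of finite order. Each of them preserves a volume form. For a product of factors $X_a$, take the top power of its symplectic form. For $T$, note that the linear part of $\gamma$ is the identity on $\Lie S$ and is symplectic on $\Lie T/\Lie S$.

A nontrivial automorphism of finite order which preserves a volume form cannot fix a divisor pointwise. By Step 1, there is therefore exactly one block $P_0$ on which $\gamma$ acts nontrivially, and the fixed locus in $P_0$ has codimension two. If $P_0$ consists of $r$ factors of dimension $e\ge2$ which are permuted cyclically, this codimension is at least $(r-1)e$. So there are three possibilities:
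\begin{enumerate}
\item[(a)] $P_0$ is a single factor $X_a$;
\item[(b)] $P_0$ is a product of two surfaces, which $\gamma$ interchanges;
\item[(c)] $P_0=T$.
\end{enumerate}

\medskip
{\em Step 3. The pull-back of $\varphi$ to $P$ is $\gamma$-invariant.}

On $P$, the foliation $L_i$ is a direct sum of foliations on the factors. It is isotropic of rank $n=k+m$, which is the largest possible rank. So each summand is maximal isotropic. Let $L$ be the part of $L_i$ on $P_0$. As $\gamma L_i=L_{gi}\ne L_i$, we have $\gamma L\ne L$. The function $\varphi$ is annihilated by $L+\gamma L$.

In case (a), $X_a$ carries a symplectic form by Lemma \ref{l.form}, so it is an irreducible symplectic variety. By Lemma \ref{l.transversal}, $L+\gamma L$ is generically the whole tangent bundle of $P_0$.

In case (b), $\gamma$ acts on $P_0$ by $(x_1,x_2)\mapsto(\alpha(x_2),\beta(x_1))$. It fixes a surface, so $\beta=\alpha^{-1}$. Identify the two factors by $\alpha$. Then $L=L'\oplus L''$ and $\gamma L=L''\oplus L'$, where $L'$ and $L''$ are different foliations of rank one on the surface. Again $L+\gamma L$ is generically the whole tangent bundle of $P_0$.

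In both of these cases $\varphi$ depends only on the other blocks, so it is $\gamma$-invariant.

In case (c), take a fixed point of $\gamma$ as the origin of $T$. By Lemma \ref{l.linear}, $\varphi$ is invariant under translations by the subtorus $(1-\gamma)T$. This subtorus contains $x-\gamma x$ for every $x\in T$. So $\varphi$ is $\gamma$-invariant in this case too.
\end{proof}

It remains to remove the assumption that the web is fibered.

\begin{proof}[Proof of Theorem \ref{t.main}]
We prove, by induction on the degree $d$, that every web $\sW$ of Lagrangian tori on a tame quasi-projective symplectic manifold $M$ is unramified. For $d=1$ there is nothing to prove. Let $d>1$, and use Notation \ref{n.Galois}.

Let $M^o\subset M$ be the complement of the branch locus of $Y/\sH\to M$, and let $M_1\subset Y/\sH$ be its preimage. Then $M_1$ is a quasi-projective symplectic manifold. It is tame, because it is \'etale over $M$ and a variety which is generically finite over a non-uniruled variety of the same dimension is not uniruled. By Proposition \ref{p.intransitive}, $M^o$ contains the general member of $\sW$.

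Fix $i\in I$, and consider the open subset $\sU_i=\sU\times_\sK\sK_i$ of $Y/H_i$ from the proof of that proposition. After shrinking $\sK_i$, it maps to $M_1$. Its fibers over $\sK_i$ are embedded in $M$, hence also in $M_1$. So they are members of a web $\sW_i$ on $M_1$. Let $\sV_i$ be the universal family of $\sW_i$. The natural map $\sU_i\to\sV_i$ is dominant, since both varieties are \'etale over $M_1$. Thus
$$\C(Y)^{\sH}=\C(M_1)\subset\C(\sV_i)\subset\C(Y).$$
By the argument for \eqref{e.distinct}, an element of $\sH$ fixes $\C(\sV_i)$ pointwise if and only if it preserves $L_i$. Therefore $\C(\sV_i)=\C(Y)^{\sH\cap G_i}$. So the degree of $\sW_i$ is the cardinality of the $\sH$-orbit of $i$, which is less than $d$ by Proposition \ref{p.intransitive}. By induction, $Y/(\sH\cap G_i)\to Y/\sH$ is \'etale over $M_1$.

It follows that the stabilizer of a point of $\pi^{-1}(M^o)$ lies in $G_i$ for every $i$, and so is trivial. Thus $\pi$ is \'etale over $M^o$, and $\sW$ is fibered. By Propositions \ref{p.vertical} and \ref{p.horizontal}, no nontrivial element of $G$ fixes a divisor of $Y$ pointwise. By purity of the branch locus, $\pi$ is \'etale, and hence so is $\overline\sU\to M$. This completes the induction.

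We may now take $M'=\overline\sU$. If $M$ is simply connected, then $M'=M$. In that case, choose a hypersurface of $\sK$ not passing through $[A]$. The closure in $M$ of its preimage under $\rho$ is a hypersurface disjoint from $A$.
\end{proof}

\end{document}
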